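\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{query}[equation]{Q}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\IH{IH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sing{sing}
\DeclareMathOperator\ord{ord}
\renewcommand\Im{\operatorname{Im}}
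\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title[Extending the biextension line bundle]
{A Short Proof that the Biextension Line Bundle Extends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brosnan and Pearlstein proved that the biextension line bundle of two
admissible normal functions extends to every smooth partial
compactification of the base, with admissible biextension variations as
local generators.  We give a short proof of this theorem in its full
generality.  The integral local system comes from a commutator identity
and the Hodge filtration from lifting a single section, so that no
$\mathrm{SL}_2$-orbit theorem or o-minimality is needed.  We then reprove
the regularity of the biextension metric, the formula for its jumps, and
the positivity and continuity of the asymptotic height pairing, using
estimates for pure variations only.  This argument also shows that the
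jump of a self-dual biextension is a concave function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bar S$ be a complex manifold, let $Y\subset\bar S$ be a nowhere
dense closed analytic subset, and put $S=\bar S\setminus Y$.  On $S$, fix
a torsion-free polarizable variation of integral Hodge structure $\cH$ of
weight $-1$, with dual $\cH^\vee=\Hom(\cH,\ZZ(1))$.  Let $\nu$ and
$\omega$ be admissible normal functions with values in $\cH$ and
$\cH^\vee$.  After dualizing $\omega$, these are extensions
\begin{equation}\label{e.AB}
0\to\cH\to\cA\to\ZZ\to0,\qquad 0\to\ZZ(1)\to\cB\to\cH\to0
\end{equation}
of variations of mixed Hodge structure, admissible with respect to
$\bar S$.

A \emph{biextension} is a variation $\cV$ on an open subset of $S$, with
identifications $W_{-1}\cV=\cB$ and $\cV/\ZZ(1)=\cA$ that agree on $\cH$.
The isomorphism classes of biextensions are the nowhere vanishing sections
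of a holomorphic line bundle $\cL$ on $S$.  Each biextension has a real
valued height $h(\cV)$, and $|\cV|=e^{-h(\cV)}$ is a metric on
$\cL$~\cite{Hain,HR}.  Brosnan and Pearlstein~\cite{BP} answered the
following questions of Hain.

\begin{query}\label{Q1}
Is $\cL$ the restriction of a line bundle on $\bar S$ whose local
generators are admissible biextensions?
\end{query}

\begin{query}\label{Q2}
What prevents the metric from extending along with the bundle?
\end{query}

A \emph{test curve} is a holomorphic map $\varphi:\Delta\to\bar S$ with
$\varphi(\Delta^*)\subset S$.  Let $Y_j$ be the irreducible components of
$Y$ of codimension one.  We call $\varphi$ \emph{transverse to $Y_j$} if
$\varphi(0)$ is a smooth point of $Y$ at which $\varphi$ meets $Y_j$
transversally.  The monodromy of a biextension along such a curve
determines a rational number $\mu(\varphi^*\cV)$.  Its class
$\tau_j\in\QQ/\ZZ$, the \emph{torsion pairing}, depends only on $\nu$,
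$\omega$ and $j$ (see \S\ref{s.disk}).  Our main purpose is to prove the
answer to Q~\ref{Q1} given in \cite[\S\S13--14]{BP}.

\begin{theorem}[Brosnan--Pearlstein]\label{t.main}
Choose a representative $c_j\in\QQ$ of each $\tau_j$.  Then $\cL$ has a
unique extension to a holomorphic line bundle $\bar\cL$ on $\bar S$ with
the following property.  The nowhere vanishing sections of $\bar\cL$ over
an open set $U$ are the biextensions $\cV$ on $U\cap S$ which are
admissible with respect to $U$ and satisfy $\mu(\varphi^*\cV)=c_j$ for all
$j$ and all test curves $\varphi$ in $U$ transverse to $Y_j$.

Moreover, a biextension on $U\cap S$ is admissible if and only if it is a
meromorphic section of $\bar\cL$ over $U$.
\end{theorem}

Here $\bar S$ need not be compact or algebraic, $Y$ need not be a divisor,
and the local monodromy need not be unipotent.  The proof occupies
\S\S\ref{s.disk}--\ref{s.ext}.  From Hodge theory it uses the definition
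of admissibility and the two standard facts in Theorem~\ref{t.standard}.

The idea is to build the integral local system before looking at the Hodge
filtration.  Near a normal crossing, \emph{any} integral lifts of the
monodromy operators commute, because both extensions \eqref{e.AB} split
rationally around each branch separately.  The Hodge filtration is then
determined by lifting one section of $F^0\cA$, and \emph{any} lift is
horizontal.

\subsection{Regularity and Jumps}
In \S\S\ref{s.reg}--\ref{s.pol} we treat Q~\ref{Q2}.

\begin{theorem}[{\cite[\S3]{BP}}]\label{t.reg}
Let $\cV$ be an admissible biextension on
$\Delta^*\times\Delta^{n-1}\subset\Delta^n$, with invariant $\mu$ along
the divisor $s=0$.  Then $h(\cV)+\mu\log|s|$ extends continuously to
$\Delta^n$.
\end{theorem}

So the metric extends continuously, away from codimension two, to the
$\QQ$-line bundle $\bar\cL(\sum c_jY_j)$.  To describe what happens at a
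crossing, take $S=\Delta^{*r}\subset\Delta^r$ and assume that the
monodromy is unipotent.  The normal functions have classes $\sing\nu$ and
$\sing\omega$ in local intersection cohomology.  For
$t\in\RR_{\ge0}^r$ there is an \emph{asymptotic height pairing}
\[
J_t:\IH^1(\cH_\RR)\otimes\IH^1(\cH^\vee_\RR)\to\RR ,
\]
denoted $h(t)$ in \cite{BP}.  It is homogeneous of degree one in $t$, and
it is defined over $\QQ$ when $t$ is rational.  We write $t>0$ if all
$t_j>0$.

\begin{theorem}[{\cite[\S8]{BP}}]\label{t.comp}
Let $\cV$ be an admissible biextension on $\Delta^{*r}$, with invariant
$\mu_j$ along $s_j=0$.  Let $\varphi$ be a test curve and
$m_j=\ord_0(s_j\circ\varphi)$.  Then
\[
\sum m_j\mu_j-\mu(\varphi^*\cV)=J_m(\sing\nu,\sing\omega).
\]
Hence the pullback of $h(\cV)+\sum\mu_j\log|s_j|$ by $\varphi$ is the sum
of $J_m(\sing\nu,\sing\omega)\log|s|$ and a continuous function on
$\Delta$.
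\end{theorem}

\begin{theorem}[{cf.\ \cite[\S\S6, 7, 9]{BP}}]\label{t.pol}
Let $Q$ be a polarization, identify $\cH_\QQ$ with $\cH_\QQ^\vee$ by
$x\mapsto Q(\,\cdot\,,x)$, and let $C$ denote the Weil operator.
\begin{enumerate}
\item Each $J_t$ factors through a morphism of Hodge structures
$\Gr^W_0\IH^1\otimes\Gr^W_0\IH^1\to\RR(0)$.  For $t>0$ this is a
polarization.
\item For all $\alpha,\beta$, the function $t\mapsto J_t(\alpha,\beta)$ is
rational on $\RR^r_{>0}$ and continuous on $\RR^r_{\ge0}$.
\item For $\alpha\in\Gr_0^W\IH^1(\cH_\RR)$, the function
$t\mapsto J_t(C\alpha,\alpha)$ is nonnegative, concave, and nondecreasing
in each variable.
\end{enumerate}
In particular $J_t(\sing\nu,\sing\nu)\ge0$, and for $t>0$ equality holds
exactly when $\sing\nu=0$.
\end{theorem}

In \cite{BP} continuity is proved for the classes of normal functions, and
concavity is not considered.  We do not revisit the other topics of that
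paper: limit heights of nilpotent orbits, the pairings in higher degree or
at boundaries without normal crossings, and the Ceresa cycle.

\subsection{Related Work}
The core of the original proof of Theorem~\ref{t.main} is
\cite[\S4]{BP}.  There a limit of Deligne gradings, supplied by the
$\mathrm{SL}_2$-orbit theorem of \cite{Pearlstein}, gives trigradings of
the fibers of $\cA$ and $\cB$.  These are used to glue limit mixed Hodge
structures and local normal forms.  The integral structure is recovered
afterwards, and quasi-unipotent monodromy needs a further argument.  Our
\S\ref{s.exist} replaces all of this.  The passage to arbitrary $Y$ by
resolution and Grauert's theorem is a variant of \cite[\S14]{BP}.

Bakker, Brunebarbe and Tsimerman \cite[\S2.5]{BBT} outline a second proof
for algebraic $S$.  It rests on the algebraicity of mixed period images,
hence on o-minimal GAGA and on the definability theorem of \cite{BBKT},
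which in turn uses the mixed $\mathrm{SL}_2$-orbit theorem.  In the
self-dual case, a power of $\cL$ can also be extended by combining
Theorem~\ref{t.reg} with extension theorems for semipositive line bundles;
see \cite[\S1]{BHJ2}.

Several ingredients below are known.  Lemma~\ref{l.split} is the familiar
fact that an admissible normal function on a curve has torsion
singularities \cite{Saito}.  The commutator in \S\ref{s.exist} represents
Grothendieck's obstruction to the existence of an \emph{extension
panach\'ee} \cite[IX.9.3]{SGA7}.  The asymptotics of the height on a curve
are due to Lear \cite{Lear} and Pearlstein \cite{Pearlstein}, and the
description of $\mu$ by invariant splittings comes from
\cite{Pearlstein,BP}.  Moving the limit of a normal function into
$\ker N$, as in \S\ref{s.reg}, is standard in the theory of N\'eron models
\cite{GGK}.  Burgos Gil, Holmes and de Jong deduced positivity of the jump
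from convexity for families of abelian varieties \cite{BHJ1}, and
\S\ref{s.pol} carries that strategy over to arbitrary $\cH$.  In
\cite{BHJ2} they proved nonnegativity of the jump in general by a
curvature argument.

\section{Variations of Mixed Hodge Structure}\label{s.vmhs}

We write $H,A,B,V$ for the fibers of $\cH,\cA,\cB,\cV$ at a base point.
The lattice of $\ZZ(1)$ is $\ZZ\eta$.  A \emph{lift of $1$} is an element
of $A$ or $V$ mapping to $1\in\Gr_0^W$.  Let $E$ be the endomorphism of
$V$ which kills $B$ and sends the lifts of $1$ to $\eta$.  It commutes
with the monodromy.

\subsection*{The Line Bundle}
Over a ball, any two biextensions have isomorphic local systems, and the
isomorphism inducing the identity on $A$ and $B$ is unique up to
$\exp(\ZZ E)$.  Their Hodge filtrations then differ by $\exp(gE)$ for a
unique holomorphic function $g$.  So biextensions form a torsor under
$\cO_S^\times$, in which $f\cV$ is obtained locally by replacing $F$ with
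\begin{equation}\label{e.action}
\exp\Big(\frac{\log f}{2\pi i}\,E\Big)F .
\end{equation}
This torsor defines $\cL$ \cite{Hain,HR}.

\subsection*{Admissibility}
Consider a graded-polarizable variation $\cV$ on
$\Delta^{*r}\times\Delta^{n-r}$, with coordinates $(s,w)$ and unipotent
monodromy $T_j=e^{N_j}$.  Put $s_j=e^{2\pi iz_j}$.  On the universal cover
the Hodge filtration is a family $F(z,w)$ of filtrations of $V_\CC$, which
is transformed by $T_j$ when $z_j$ increases by $1$.  Hence
\[
\Psi(s,w)=e^{-\sum z_jN_j}F(z,w)
\]
is single valued.  We regard it as a filtration, defined off the boundary,
of the trivial bundle $\bar\cV=V\otimes\cO_{\Delta^n}$.  This bundle is
Deligne's canonical extension.  Its formation is exact and commutes with
pullback.  Consider two conditions.
\begin{itemize}
\item[(A1)] $\Psi$ extends to a filtration of $\bar\cV$ by subbundles, and
all $\Gr_\Psi^p\Gr^W_k\bar\cV$ are locally free.
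\item[(A2)] (For $n=r=1$.)  There is a filtration $M$ of $V_\QQ$ with
$NM_k\subset M_{k-2}$ which induces on each $\Gr^W_l$ the monodromy
filtration of $N$ centered at $l$.
\end{itemize}
A variation on $S$ is \emph{admissible} with respect to $\bar S$ if (A1)
and (A2) hold on every test curve along which the monodromy is unipotent
\cite{SZ,Kashiwara}.  For unipotent monodromy, neither condition is
affected by the substitution $s\mapsto s^k$.  On $\Delta^*$ it is enough
to check them on one cover with unipotent monodromy.

\begin{theorem}\label{t.standard}
\leavevmode
\begin{enumerate}
\item \textup{(Borel; \cite[Lemma 4.5]{Schmid})} A polarizable variation
of integral Hodge structure on $\Delta^*$ has quasi-unipotent monodromy.
\item \textup{(Kashiwara \cite[Proposition 1.11.3]{Kashiwara})} An
admissible variation on $\Delta^{*r}\times\Delta^{n-r}$ with unipotent
monodromy satisfies \textup{(A1)}.
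\end{enumerate}
\end{theorem}

We also recall that, by the Jordan normal form, the monodromy filtration
of $N$ on $H_\QQ$ centered at $-1$ satisfies
\begin{equation}\label{e.jordan}
\ker N\subset M_{-1},\qquad M_{-2}\subset NH_\QQ .
\end{equation}

\section{The Punctured Disk}\label{s.disk}

In this section $S=\Delta^*$, $\bar S=\Delta$, and $T$ is the monodromy.

\begin{lemma}\label{l.split}
There are a $T$-invariant lift of $1$ in $A_\QQ$ and a $T$-invariant
functional $\lambda:B_\QQ\to\QQ$ with $\lambda(\eta)=1$.
\end{lemma}

\begin{proof}
Choose $k$ with $T^k=e^N$ unipotent.  By (A2) there is a lift
$v\in M_0A_\QQ$ of $1$, and $Nv\in M_{-2}H_\QQ\subset NH_\QQ$.  After
changing $v$ by an element of $H_\QQ$ we have $Nv=0$.  The average of
$v,Tv,\dots,T^{k-1}v$ is then an invariant lift.  The same argument for
$\cB^\vee$ gives $\lambda$.
\end{proof}

Let $\cV$ be any biextension on $\Delta^*$, admissible or not, and let
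$e\in V_\QQ$ be a lift of $1$.  Define
\begin{equation}\label{e.mu}
\mu(\cV)=\lambda\big((T-1)e\big).
\end{equation}
This does not depend on $e$, because $\lambda$ kills $(T-1)B_\QQ$.  If we
take $e$ above an invariant element of $A_\QQ$, then
$Te=e+\mu(\cV)\eta$, so it does not depend on $\lambda$ either.  For this
$e$ we have a decomposition compatible with $T$ and $W$:
\begin{equation}\label{e.split}
V_\QQ=\ker\lambda\oplus(\QQ e+\QQ\eta),\qquad \ker\lambda\cong H_\QQ .
\end{equation}
Thus \emph{every biextension satisfies} (A2) on a unipotent cover: take
the monodromy filtration on the first summand and $W$ on the second.

If instead we take $e$ integral, with image $\bar e\in A_\ZZ$, then
$(T-1)e$ is a lift of $(T-1)\bar e$ to $B_\ZZ$.  Such lifts differ by
$\ZZ\eta$.  So the class $\tau$ of $\mu(\cV)$ in $\QQ/\ZZ$ depends only on
the local systems of $\cA$ and $\cB$.  This class is the torsion pairing
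of \cite[\S12]{BP}.  (Biextensions on $\Delta^*$ exist, since every line
bundle there is trivial.)

\begin{lemma}\label{l.twist}
Let $\cV$ be an admissible biextension and $f\in\cO^\times(\Delta^*)$.
Then $f\cV$ is admissible if and only if $f$ is meromorphic at $0$.  In
that case $\mu(f\cV)=\mu(\cV)+\ord_0f$.
\end{lemma}

\begin{proof}
Write $f=s^me^{2\pi ig}$ with $m\in\ZZ$ and $g\in\cO(\Delta^*)$.  Then $f$
is meromorphic exactly when $g$ is holomorphic at $0$.  By
\eqref{e.action}, $f\cV$ has Hodge filtration $e^{(mz+g)E}F(z)$ and
monodromy $e^{mE}T$.  Hence $\mu(f\cV)=\mu(\cV)+m$.

Pass to a unipotent cover.  Only (A1) is in question, and the filtration
attached to $f\cV$ is $\Psi'=e^{gE}\Psi$.  It satisfies (A1) if $g$ is
holomorphic at $0$.  Conversely, if it satisfies (A1), choose holomorphic
lifts $\sigma\in\Psi^0$ and $\sigma'\in\Psi'^0$ of $1$ over $\Delta$.  On
$\Delta^*$ we have $\sigma'-\sigma\equiv g\eta$ modulo $\Psi^0\bar\cB$.
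As $\eta$ is a nowhere vanishing section of the vector bundle
$\bar\cB/\Psi^0\bar\cB$ on $\Delta$, the function $g$ is holomorphic
at $0$.
\end{proof}

\section{Existence of Biextensions}\label{s.exist}

\begin{proposition}\label{p.exist}
If $\bar S=\Delta^n$ and $S=\Delta^{*r}\times\Delta^{n-r}$, there is an
admissible biextension on $S$.
\end{proposition}

\subsection*{Local System}
Let $T_1,\dots,T_r$ be the monodromy operators on $A$ and $B$, and fix a
lift $\bar e\in A_\ZZ$ of $1$.  Put $V_\ZZ=\ZZ e\oplus B_\ZZ$, and map it
onto $A_\ZZ$ by $e\mapsto\bar e$ and $B\to H$.  The kernel is $\ZZ\eta$.
Extend $T_j$ from $B_\ZZ$ to $V_\ZZ$ by letting $(T_j-1)e$ be any lift to
$B_\ZZ$ of $(T_j-1)\bar e\in H_\ZZ$.

We claim that these automorphisms commute.  They commute on $B$ and on
$A$, so $T_jT_k-T_kT_j$ kills $B$ and takes values in $\ZZ\eta$.  Apply
Lemma~\ref{l.split} to a disk transverse to $s_j=0$.  We get a lift
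$e_j\in V_\QQ$ of $1$ with $(T_j-1)e_j\in\QQ\eta$, and a $T_j$-invariant
functional $\lambda_j$ on $B_\QQ$ with $\lambda_j(\eta)=1$.  Since $T_k$
fixes $\eta$, we have $(T_k-1)(T_j-1)e_j=0$.  Therefore
\begin{equation}\label{e.comm}
(T_jT_k-T_kT_j)e_j=(T_j-1)(T_k-1)e_j\in(T_j-1)B_\QQ\subset\ker\lambda_j .
\end{equation}
The left side is a multiple of $\eta$, so it is zero.  This proves the
claim, and $V_\ZZ$ defines a local system on $S$.

\subsection*{Hodge Filtration}
Choose $m$ so that all $T_j^m$ are unipotent, and pull back to the
polydisk with coordinates $s_1^{1/m},\dots,s_r^{1/m},w$.  There the
canonical extensions give surjections of vector bundles
$\bar\cV\to\bar\cA\to\cO$, equivariant for the finite covering group.  By
Theorem~\ref{t.standard}(ii), $\Psi^0\bar\cA\to\cO$ is also surjective.
A polydisk is Stein, so $\bar\cV$ has a section $\sigma$ which lifts $1$
and maps into $\Psi^0\bar\cA$.  Averaging over the covering group
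preserves both properties, so we may assume that $\sigma$ descends to $S$.
Set
\begin{equation}\label{e.F}
F^p\cV=F^p\cB\quad(p>0),\qquad F^p\cV=F^p\cB\oplus\cO\sigma\quad(p\le0).
\end{equation}
This induces the given filtrations on $\cB$ and $\cA$.  In particular each
fiber is a mixed Hodge structure.

\subsection*{Horizontality}
For $p>0$, the inclusion $\nabla F^p\subset F^{p-1}\otimes\Omega^1$ is a
statement about $\cB$.  For $p\le0$, the bundle $F^{p-1}\cV$ contains
$\eta$, so it is the full preimage of $F^{p-1}\cA$.  The inclusion then
follows from the one for $\cA$.  Thus $\cV$ is a biextension.

\subsection*{Admissibility}
On the cover, the decomposition $\bar\cV=\bar\cB\oplus\cO\sigma$ is
compatible with both filtrations.  So (A1) for $\cV$ follows from (A1) for
$\cB$.  Every test curve lifts to the cover after the substitution
$s\mapsto s^m$, so (A1) holds on test curves.  Condition (A2) holds by
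\eqref{e.split}.  This proves Proposition~\ref{p.exist}.\qed

\section{Extension Theorem}\label{s.ext}

We return to arbitrary $\bar S$ and $Y$.  The smooth points of $Y$ lying
on $Y_j$ form a connected set, so the small loops on test curves
transverse to $Y_j$ are freely homotopic in $S$.  Hence the class $\tau$
of \S\ref{s.disk} is the same for all these curves.  This is $\tau_j$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $U\subset\bar S$ open, let $\cT(U)$ be the set of admissible
biextensions on $U\cap S$ with $\mu=c_j$ on all test curves transverse to
$Y_j$, for all $j$.  The conditions are local, so $\cT$ is a sheaf, and
$\cT|_S$ is the torsor defining $\cL$.  By Lemma~\ref{l.twist},
$\cO^\times_{\bar S}$ acts on $\cT$.  The existence and uniqueness of
$\bar\cL$ amount to the assertion that $\cT$ is a torsor.

\smallskip
\emph{Step 1: two elements of $\cT(U)$ differ by a unique unit on $U$.}
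They differ by a unique $f\in\cO^\times(U\cap S)$.  Near a smooth point of
$Y$ on $Y_j$, choose coordinates $(s,w)$ with $Y=\{s=0\}$.  By
Lemma~\ref{l.twist}, $f(\cdot,w)^{\pm1}$ is holomorphic at $s=0$ for each
$w$.  So the Laurent series of $f^{\pm1}$ in $s$ have no polar part.  Thus
$f^{\pm1}$ extend holomorphically outside an analytic set of codimension
at least two, and hence to $U$.

\smallskip
\emph{Step 2: if $U$ is a polydisk and $\cV$ is an admissible biextension
on $U\cap S$, then $f\cV\in\cT(U)$ for some $f$ meromorphic on $U$.}
Along each irreducible component $D$ of $Y_j\cap U$, the invariant of
$\cV$ has a constant value $\mu_D\in c_j+\ZZ$.  Every divisor on a
polydisk is principal, so we can take $f$ with divisor
$\sum_{j,D}(c_j-\mu_D)D$.  Now apply Lemma~\ref{l.twist} on each test
curve.

\smallskip
By Proposition~\ref{p.exist}, these two steps show that $\cT$ is a torsor
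when $Y$ is a normal crossing divisor.

\smallskip
\emph{Step 3: admissible biextensions exist near every point of $\bar S$.}
Let $U$ be a small polydisk about the point.  By resolution of
singularities \cite{BM}, there is a proper map $\pi:X\to U$ from a
connected manifold which is an isomorphism over $U\cap S$, and for which
$\pi^{-1}(Y)$ is a normal crossing divisor.  Test curves in $X$ project to
$U$, and test curves in $U$ lift to $X$ by properness.  So admissibility
has the same meaning for $X$ and $U$.

By the normal crossing case, $\cL|_{U\cap S}$ extends to a line bundle
$\cM$ on $X$ whose local generators are admissible.  The sheaf $\pi_*\cM$
is nonzero, and it is coherent by Grauert's theorem.  By Cartan's
Theorem~A, $\cM$ therefore has a section $\xi\ne0$.  By Remmert's theorem,
the divisor of $\xi$ pushes forward to a divisor on $U$.  Let $f$ be an
equation for it.  Then $\xi/\pi^*f$ is a meromorphic section of $\cM$ with
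no zeros or poles on $U\cap S$.  So it is a biextension, and it is
admissible by Lemma~\ref{l.twist}.

\smallskip
Steps 1--3 show that $\cT$ is a torsor in general.  Admissible
biextensions are meromorphic sections of $\bar\cL$ by Step~2, and the
converse follows from Lemma~\ref{l.twist}.
\end{proof}

\section{Regularity Results}\label{s.reg}

\subsection*{Pure Variations}
From here on we use the classical asymptotic theory of a real variation
$\cH$ of weight $-1$, polarized by $Q$, with unipotent monodromy.  Put
$N(t)=\sum t_jN_j$.
\begin{itemize}
\item[(P1)] (\cite[Theorem 6.16]{Schmid}, \cite{CK}.)  On $\Delta^{*r}$,
the monodromy filtration $M$ of $N(t)$, centered at $-1$, is the same for
all $t>0$.  The pair $(\Psi(0),M)$ is a mixed Hodge structure, and
$N_j:H\to H(-1)$ and $Q:H\otimes H\to\RR(1)$ are morphisms.  For $t>0$ and
$k\ge-1$, every nonzero real $x\in\Gr_k^M$ with $N(t)^{k+2}x=0$ satisfies
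$Q(Cx,N(t)^{k+1}x)>0$.
\item[(P2)] (\cite[Theorem 6.6]{Schmid}, \cite[Theorem 5.21]{CKS86}.)  On
$\Delta^*\times\Delta^{n-1}$, fix a norm $|\cdot|$ on $H_\CC$.  For
$0\le\Re z\le1$, $y=\Im z\ge1$ and $|w|\le1/2$, the Hodge norm at $(z,w)$
satisfies
\[
\|v\|\le\mathrm{const}\cdot y^{(k+1)/2}|v|\qquad(v\in M_k).
\]
\end{itemize}
The uniformity in $w$ follows from the case $w=0$, because period maps
decrease distances.  By \eqref{e.jordan}, vectors in $\ker N$ have bounded
Hodge norm.

\subsection*{Heights}
Let $V$ be a fiber of a biextension.  Since $H_\CC=H_\RR\oplus F^0H$, the
space $F^0V$ contains exactly one vector of the form $v+i\delta\eta$ with
$v$ a real lift of $1$ and $\delta\in\RR$.  Then $e^{-i\delta E}F$ is
split over $\RR$, so $\delta E$ is Deligne's splitting operator.  The
height is $h(V)=2\pi\delta$.

\begin{lemma}\label{l.height}
Let $V_\RR=\RR e\oplus H_\RR\oplus\RR\eta$ be a splitting of $W$, and
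suppose that
\begin{equation}\label{e.abg}
F^0V=\CC\,(e+a+g\eta)\oplus\{x+b(x)\eta: x\in F^0H\}
\end{equation}
with $a\in H_\CC$, $b\in H_\CC^\vee$ and $g\in\CC$.  Then
\[
|h(V)-2\pi\Im g|\le2\sqrt2\,\pi\,\|b\|\,\|\Im a\|.
\]
\end{lemma}

\begin{proof}
Choose $x\in F^0H$ with $a-x$ real.  Then $e+(a-x)+(g-b(x))\eta$ lies in
$F^0V$, so $h(V)=2\pi\Im(g-b(x))$.  The vectors $x$ and $\bar x$ are
orthogonal and have the same Hodge norm, and $x-\bar x=2i\Im a$.  Hence
$\|x\|=\sqrt2\,\|\Im a\|$.
\end{proof}

\subsection*{Smooth Divisor}

\begin{proof}[Proof of Theorem~\ref{t.reg}]
The substitution $s\mapsto s^k$ multiplies $\mu$ by $k$, so we may assume
that $T=e^N$ is unipotent.  It suffices to show that
$h(\cV)+\mu\log|s|$ has a limit at each boundary point, which we take to
be the origin.

Use the splitting \eqref{e.split}, so that $Ne=\mu\eta$ and $NH\subset H$.
By (A1), $\Psi^0V$ has the form \eqref{e.abg} near the origin, with $a,b,g$
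holomorphic in $(s,w)$.  We may add to $a$ any section of $\Psi^0H$,
adjusting $g$ accordingly.  We may add to $b$ any section of
$\Psi^0H^\vee=(\Psi^0H)^\perp$.  We claim that in this way we can arrange
\begin{equation}\label{e.normal}
Na(0,w)=0,\qquad Nb(0,w)=0,\qquad \Im a(0,0)\in M_{-2}.
\end{equation}

Indeed, horizontality in $\cA$ says that
$Na+2\pi is\,\partial_sa\in\Psi^{-1}H$.  On $s=0$ we get
\[
Na\in\Psi^{-1}H\cap NH=N\Psi^0H ,
\]
where the equality is the strictness of the morphism $N$ in (P1).  The
dimension of its left side is upper semicontinuous in $w$, and that of its
right side is lower semicontinuous.  So $N:\Psi^0H\to H$ has constant rank
on $s=0$.  We can therefore subtract a holomorphic section of $\Psi^0H$
from $a$ to get the first condition.  The second follows in the same way,
because $\lambda-b$ is a section of $\Psi^0B^\vee$.  Finally,
$K=\ker N\subset H$ is a mixed Hodge structure of weights $\le-1$, so at
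the origin
\[
K_\CC=\Psi^0K+K_\RR+M_{-2}K_\CC .
\]
Since $\Psi^0K$ is a vector bundle on $s=0$, we can get the third
condition without losing the first.

The filtration $F=e^{zN}\Psi$ has the form \eqref{e.abg} with data
$(e^{zN}a,\,e^{zN}b,\,g+\mu z)$.  Let $(s,w)\to0$ with $0\le\Re z\le1$.
By \eqref{e.normal} and (P2), the differences $e^{zN}a-a(0,w)$ and
$e^{zN}b-b(0,w)$ have Hodge norm $O(|s|y^d)$ for some $d$, and this tends
to zero.  Also $\|b(0,w)\|=O(1)$.  Since $a(0,w)-a(0,0)$ lies in $\ker N$
and $\Im a(0,0)$ lies in $M_{-2}$, we have
\[
\|\Im a(0,w)\|=O(|w|+y^{-1/2}).
\]
As $2\pi\Im(\mu z)=-\mu\log|s|$, Lemma~\ref{l.height} shows that
$h(\cV)+\mu\log|s|$ tends to $2\pi\Im g(0,0)$.
\end{proof}

\section{The Asymptotic Height Pairing}\label{s.pair}

Now let $S=\Delta^{*r}$, with unipotent monodromy, and take real
coefficients.

\subsection*{Intersection Cohomology}
Put
\[
Z=\Big\{\alpha\in\bigoplus_j N_jH:\ N_j\alpha_k=N_k\alpha_j
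\text{ for all }j,k\Big\},\qquad dx=(N_jx)_j .
\]
We use the following theorem of \cite{CKS87,KK}.
\begin{itemize}
\item[(P3)] $\IH^1(\cH)=Z/dH$, with the mixed Hodge structure induced by
$Z\subset H(-1)^r$, and its weights are $\le0$.  That is, each class has a
representative with all $\alpha_j\in M_{-2}H$.
\end{itemize}
Write $\alpha(t)=\sum t_j\alpha_j$.  For $\alpha\in Z$ and $t>0$, (P3) and
\eqref{e.jordan} give $\alpha(t)\in N(t)H$.  The same holds for all
$t\ge0$, as one sees by fixing the coordinates $s_j$ with $t_j=0$.

\subsection*{Definition of the Pairing}
For cocycles $\alpha$ of $H$ and $\beta$ of $H^\vee$, set
\[
P_t(\alpha,\beta)=\beta(t)(\ell),\qquad\text{where }N(t)\ell=\alpha(t).
\]
The choice of $\ell$ does not matter, because $\beta(t)\in N(t)H^\vee$
kills $\ker N(t)$.  Adding $dx$ to $\alpha$ changes $P_t$ by
$\beta(t)(x)$, and adding $d\xi$ to $\beta$ changes it by
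$-\xi(\alpha(t))$.  Both changes are linear in $t$.  So, with $\epsilon_j$
the unit vectors,
\begin{equation}\label{e.J}
J_t(\alpha,\beta)=\sum t_jP_{\epsilon_j}(\alpha,\beta)-P_t(\alpha,\beta)
\end{equation}
depends only on the classes of $\alpha$ and $\beta$.  If
$\alpha_j=N_j\ell_j$, it equals $\sum t_j\beta_j(\ell_j-\ell)$, which is
the formula for $h(t)$ in \cite[\S6]{BP}.

\subsection*{Singularities}
Choose a lift $\bar e\in A_\QQ$ of $1$ and a functional $\lambda$ on
$B_\QQ$ with $\lambda(\eta)=1$, not necessarily invariant.  Put
$\alpha_j=N_j\bar e$ and $\beta_j=-\lambda\circ N_j$.  By
Lemma~\ref{l.split}, $\alpha_j\in N_jH$ and $\beta_j\in N_jH^\vee$.  The
classes of these cocycles are $\sing\nu$ and $\sing\omega$.

\begin{proof}[Proof of Theorem~\ref{t.comp}]
The monodromy along $\varphi$ is $e^{N(m)}$.  Solve $N(m)\ell=\alpha(m)$,
and lift $\bar e$ and $\ell$ to $e\in V_\QQ$ and $\tilde\ell\in B_\QQ$.
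Then $N(m)(e-\tilde\ell)$ is a multiple of $\eta$, so it equals
$\mu(\varphi^*\cV)\eta$.  Applying $\lambda$ gives
\[
\mu(\varphi^*\cV)=\lambda(N(m)e)+P_m(\alpha,\beta).
\]
The first term is linear in $m$, and the case $m=\epsilon_j$ computes
$\mu_j$.  So \eqref{e.J} gives the formula.  The last assertion follows
from Theorem~\ref{t.reg} for $\varphi^*\cV$.
\end{proof}

\section{Polarizations and Boundary Values}\label{s.pol}

We keep the notation of \S\ref{s.pair}, and put $G=\Gr^MH_\RR$.

\subsection*{Passage to the Graded Space}
With $H^\vee$ identified with $H$, we have
$P_t(\alpha,\beta)=Q(\ell,\beta(t))$, which is symmetric.  Take $\alpha$
and $\beta$ with components in $M_{-2}$.  By strictness we can take
$\ell\in M_0$.  Since $Q(M_k,M_l)=0$ for $k+l<-2$, the value of $P_t$
depends only on the images of $\alpha$ and $\beta$ in
\[
\bar Z=\Gr^M_{-2}Z\subset G_{-2}^r .
\]
It is given there by the same formula, with $\ell\in G_0$.  Note that
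$\Gr^W_0\IH^1=(\bar Z/dG_0)(-1)$.  If $\alpha\in\bar Z_\CC$ has Hodge type
$(p-1,q-1)$, we can take $\ell$ of type $(p,q)$.  Hence $J_t$ factors
through a morphism of Hodge structures as in Theorem~\ref{t.pol}(i).

For $t>0$ the map $N(t):G_0\to G_{-2}$ is invertible, and
\begin{equation}\label{e.rational}
P_t(\alpha,\beta)=Q\big(N(t)^{-1}\alpha(t),\beta(t)\big).
\end{equation}
So $J_t$ is a rational function of $t>0$.  The next lemma controls it near
the boundary of the orthant.

\begin{lemma}\label{l.bounded}
Let $t\ge0$ and $u>0$, and let $v,v'\in G_{-2}$ be killed by $N(t)$.  Then
$Q\big(N(yt+u)^{-1}v,v'\big)$ is bounded as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $\hat F$ be the filtration of $G_\CC$ induced by $\Psi(0)$, and put
$N=N(yt+u)$.  By (P1), $G$ is a mixed Hodge structure which is split over
$\RR$ and polarized by $N$.  Such a structure is an orthogonal sum of
tensor products of polarized Hodge structures with symmetric powers of the
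standard representation of $\mathfrak{sl}_2$
(\cite[Lemma 6.24]{Schmid}, \cite[Lemma 3.12]{CKS86}).  Consequently
$e^{iN}\hat F$ is a Hodge structure polarized by $Q$, and the adjoint
$N^*$ for its Hodge norm $\|\cdot\|_y$ satisfies $[N^*,N]=k+1$ on $G_k$.
(Both assertions reduce to the standard representation.)  For
$\ell\in G_0$ this gives
\[
\|N\ell\|_y^2=\|\ell\|_y^2+\|N^*\ell\|_y^2\ge\|\ell\|_y^2 .
\]
Hence $|Q(N^{-1}v,v')|\le\|v\|_y\|v'\|_y$.  Now $\|\cdot\|_y$ is the Hodge
norm at $z=iy$ of the polarized variation
$z\mapsto e^{zN(t)}e^{iN(u)}\hat F$.  Its monodromy logarithm $N(t)$ kills
$v$ and $v'$, so their norms are bounded by (P2).
\end{proof}

\subsection*{Concavity}

\begin{proof}[End of the proof of Theorem~\ref{t.pol}]
Fix $\alpha\in\bar Z$, and put $p(t)=P_t(C\alpha,\alpha)$ and
$q(t)=J_t(C\alpha,\alpha)$.  The sum $p+q$ is linear.

Given $t\ge0$, we may subtract a coboundary from $\alpha$ so that
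$\alpha(t)=0$.  This leaves $q$ unchanged and makes $p(t)=0$.  For
$u\in\RR^r$, the vector $v=\alpha(u)$ then satisfies
$N(t)v=N(u)\alpha(t)=0$.  Whenever $t+\varepsilon u>0$,
\eqref{e.rational} gives
\begin{equation}\label{e.key}
p(t+\varepsilon u)=\varepsilon^2\,Q\big(N(t+\varepsilon u)^{-1}Cv,\,v\big).
\end{equation}
We use this identity twice.

First let $t>0$, and put $x=N(t)^{-1}v\in G_0$.  By \eqref{e.key}, the
second derivative of $q$ at $t$ in the direction $u$ is $-2Q(Cx,N(t)x)$.
Since $N(t)^2x=0$, (P1) shows that this is negative unless $\alpha(u)=0$.
So $q$ is concave on $\RR_{>0}^r$, and it is linear there only if $\alpha$
is a coboundary.

Next let $t\ge0$ and $u>0$.  By Lemma~\ref{l.bounded} with
$y=1/\varepsilon$, the right side of \eqref{e.key} is $O(\varepsilon)$.
Hence
\begin{equation}\label{e.radial}
q(t+\varepsilon u)\to q(t)\qquad(\varepsilon\downarrow0).
\end{equation}
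It follows that $q$ is concave on all of $\RR^r_{\ge0}$.

Being concave and homogeneous, $q$ satisfies $q(t+t')\ge q(t)+q(t')$.  It
vanishes at each $\epsilon_j$ by \eqref{e.J}.  So it is nonnegative, and
therefore nondecreasing in each variable.  This proves (iii).

If $q(t)=0$ for some $t>0$, then monotonicity and homogeneity force $q=0$,
so $\alpha$ is a coboundary.  This completes (i).

Fix $u>0$ and $0<\varepsilon<1$.  For $t'\ge0$ close enough to $t$, we
have $(1-\varepsilon)t\le t'\le t+\varepsilon u$, and so
\[
(1-\varepsilon)q(t)\le q(t')\le q(t+\varepsilon u).
\]
By \eqref{e.radial}, $q$ is continuous.  The symmetric form
$J_t(C\alpha,\beta)$ is determined by its values on the diagonal, so (ii)
follows.

Finally, $\sing\nu$ is a Hodge class: it is the image of $1$ under a
morphism $\QQ(0)\to\IH^1(\cH_\QQ)$, namely the connecting map of the first
sequence in \eqref{e.AB} (see \cite[\S2]{BFNP}).  Its image in $\Gr_0^W$
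is therefore fixed by $C$, and by strictness this image vanishes only if
$\sing\nu=0$.  The last assertion of the theorem now follows from (i) and
(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBKT}
B.~Bakker, Y.~Brunebarbe, B.~Klingler, and J.~Tsimerman.
Definability of mixed period maps. arXiv:2006.12403.

\bibitem{BBT}
B.~Bakker, Y.~Brunebarbe, and J.~Tsimerman.
Quasiprojectivity of images of mixed period maps. arXiv:2006.13709.

\bibitem{BM}
E.~Bierstone and P.~Milman.
Canonical desingularization in characteristic zero by blowing up the
maximum strata of a local invariant.
\emph{Invent. Math.}, 128:207--302, 1997.

\bibitem{BFNP}
P.~Brosnan, H.~Fang, Z.~Nie, and G.~Pearlstein.
Singularities of admissible normal functions.
\emph{Invent. Math.}, 177:599--629, 2009.

\bibitem{BP}
P.~Brosnan and G.~Pearlstein.
Jumps in the Archimedean height.
\emph{Duke Math. J.}, 168:1737--1842, 2019.
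Section numbers refer to arXiv:1701.05527.

\bibitem{BHJ1}
J.~I. Burgos Gil, D.~Holmes, and R.~de Jong.
Singularities of the biextension metric for families of abelian varieties.
\emph{Forum Math. Sigma}, 6:e12, 2018.

\bibitem{BHJ2}
J.~I. Burgos Gil, D.~Holmes, and R.~de Jong.
Positivity of the height jump divisor. arXiv:1701.00370.

\bibitem{CK}
E.~Cattani and A.~Kaplan.
Polarized mixed Hodge structures and the local monodromy of a variation of
Hodge structure.
\emph{Invent. Math.}, 67:101--115, 1982.

\bibitem{CKS86}
E.~Cattani, A.~Kaplan, and W.~Schmid.
Degeneration of Hodge structures.
\emph{Ann. of Math. (2)}, 123:457--535, 1986.

\bibitem{CKS87}
E.~Cattani, A.~Kaplan, and W.~Schmid.
$L^2$ and intersection cohomologies for a polarizable variation of Hodge
structure.
\emph{Invent. Math.}, 87:217--252, 1987.

\bibitem{GGK}
M.~Green, P.~Griffiths, and M.~Kerr.
N\'eron models and limits of Abel--Jacobi mappings.
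\emph{Compos. Math.}, 146:288--366, 2010.

\bibitem{SGA7}
A.~Grothendieck.
\emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. I} (SGA 7 I).
Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Hain}
R.~Hain.
Biextensions and heights associated to curves of odd genus.
\emph{Duke Math. J.}, 61:859--898, 1990.

\bibitem{HR}
R.~Hain and D.~Reed.
On the Arakelov geometry of moduli spaces of curves.
\emph{J. Differential Geom.}, 67:195--228, 2004.

\bibitem{Kashiwara}
M.~Kashiwara.
A study of variation of mixed Hodge structure.
\emph{Publ. Res. Inst. Math. Sci.}, 22:991--1024, 1986.

\bibitem{KK}
M.~Kashiwara and T.~Kawai.
The Poincar\'e lemma for variations of polarized Hodge structure.
\emph{Publ. Res. Inst. Math. Sci.}, 23:345--407, 1987.

\bibitem{Lear}
D.~Lear.
\emph{Extensions of normal functions and asymptotics of the height
pairing}. PhD thesis, University of Washington, 1990.

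\bibitem{Pearlstein}
G.~Pearlstein.
$\mathrm{SL}_2$-orbits and degenerations of mixed Hodge structure.
\emph{J. Differential Geom.}, 74:1--67, 2006.

\bibitem{Saito}
M.~Saito.
Admissible normal functions.
\emph{J. Algebraic Geom.}, 5:235--276, 1996.

\bibitem{Schmid}
W.~Schmid.
Variation of Hodge structure: the singularities of the period mapping.
\emph{Invent. Math.}, 22:211--319, 1973.

\bibitem{SZ}
J.~Steenbrink and S.~Zucker.
Variation of mixed Hodge structure. I.
\emph{Invent. Math.}, 80:489--542, 1985.

\end{thebibliography}
\end{document}
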